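\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\Gr}{\mathbb D}
\newcommand{\Fd}{\mathcal F}
\newcommand{\ef}{\mathfrak e}
\newcommand{\KM}{\Lambda_{\mathrm{KM}}}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sig}{sig}

\title{A short proof of the converse theorem for Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Metzler's converse theorem for Borcherds products and
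of the underlying injectivity of the Kudla--Millson lift. It needs no
Siegel--Weil formula, no $L$-series and no estimates for Fourier coefficients.
It applies uniformly to all even lattices of signature $(n,2)$ with $n\ge3$
that split one hyperbolic plane, and so also settles the remaining case in
signature $(3,2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be an even lattice of signature $(n,2)$ with discriminant kernel
$\Gamma(L)$. Borcherds \cite{Bo98} attached a meromorphic modular form
$\Psi(z,f)$ for $\Gamma(L)$ to every weakly holomorphic form
$f\in M^!_{L^-,1-n/2}$ with integral principal part. These \emph{Borcherds
products} have their zeros and poles on the special divisors $Z(\mu,m)$, and
\cite[Problem~16.10]{Bo98} asks whether this property characterises them. We
prove the following answer.

\begin{thm}\label{thm:converse}
Let $n\ge3$ and suppose that $L$ splits a hyperbolic plane. If the divisor of a
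meromorphic modular form $F$ for $\Gamma(L)$ is a linear combination of the
$Z(\mu,m)$, then $F$ is a non-zero constant multiple of $\Psi(z,f)$ for some
$f\in M^!_{L^-,1-n/2}$.
\end{thm}

For $n>3$ this is the main theorem of Metzler \cite[Thm.~1.1]{Me25}, who also
proves it for $n=3$ and Witt rank~$1$. For $n=3$ and Witt rank~$2$ he expects
the statement, but has it only after passing to a sublattice. Earlier, Bruinier
\cite[Thm.~1.2]{Br14} had treated lattices that split a scaled hyperbolic plane
in addition. Both authors start from Bruinier's criterion
(Theorem~\ref{thm:criterion}), which turns the problem into one about the
Kudla--Millson lift. We do the same.

\subsection*{The Kudla--Millson lift}
Integration against the theta kernel of Kudla and Millson \cite{KM86} gives a
linear map $\KM$ from the space $S_{L,k}$ of cusp forms of weight $k=1+n/2$ to
harmonic $(1,1)$-forms on the modular variety of $\Gamma(L)$.

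Three methods have been used to prove that it is injective. The first is the
Fourier expansion \cite{Br02,Br14,Zu22,MZ23,LZZ26}, which has so far required
a further hypothesis on the lattice, such as a second, possibly scaled,
hyperbolic plane. The second is the Rallis inner product formula
\cite{BF10,St23}, carried out for unimodular and for maximal lattices. The
third is Metzler's method of cycle integrals, since adapted to unitary groups
by Yao \cite{Ya26}. The Siegel--Weil formula and a Rankin--Selberg integral
express the integrals of $\KM(f)$ over special divisors as special values of
$L$-series. The coefficients of $f$ are then sieved out of these values, which
requires convergence estimates. This gave the case $n>3$ of the next theorem
\cite[Thm.~1.2]{Me25}.

\begin{thm}\label{thm:inj}
Let $n\ge3$ and suppose that $L$ splits a hyperbolic plane. Then $\KM$ is
injective on $S_{L,1+n/2}$.
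\end{thm}

We show that the first method is already enough. Write $L=K\oplus H$ with $H$
a hyperbolic plane. There are three steps.
\begin{enumerate}
\item If $\KM(f)=0$, then the Fourier coefficients of $f$ vanish at all indices
represented by $K$ (Proposition~\ref{prop:fourier}).
\item An index that is represented by $K$ over every $\Z_p$ is represented by
$K_1$ for some splitting $L=K_1\oplus H_1$ (Proposition~\ref{prop:split}). This
follows from the Hasse--Minkowski theorem.
\item Every $f\ne0$ has a non-zero coefficient at such an index
(Proposition~\ref{prop:nonzero}). The reason is that a quadratic form in three
or more variables has a non-trivial zero modulo~$p$.
\end{enumerate}
Step (1) is known, and we include its short proof. Steps (2) and (3) replace
the cycle integrals and all the analysis attached to them. Their closest
predecessor is \cite{Br14}, where the Fourier expansion is combined with
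orthogonal symmetries and a newform theory. From that theory we borrow only
its first idea, the duality between the support and the periods of a
vector-valued form \cite[Prop.~3.3]{Br14}. The lattice of periods is an even
overlattice; a similar overlattice is used in \cite[Lem.~4.2]{SWW26}. Step (3)
is also related in spirit to the non-vanishing of primitive theta components
of Jacobi forms in \cite{BD18}.

Sections \ref{sec:vv}--\ref{sec:lifts} fix notation and state the results we
quote. The proof is in Section~\ref{sec:results}.

\section{Vector-valued modular forms}\label{sec:vv}

Let $K$ be a non-degenerate even lattice with quadratic form $q(x)=(x,x)/2$,
dual lattice $K'$ and discriminant form $D=K'/K$. We view $\C[D]$ as the space
of functions on $D$. Its standard basis $(\ef_\mu)$ is orthonormal for a
hermitian product $\langle\cdot,\cdot\rangle$, linear in the first entry. Put
$e(t)=\exp(2\pi it)$. In the Weil representation $\rho_D$, the standard
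generators of $\Mp_2(\Z)$ act by
\begin{equation}\label{eq:weil}
\begin{aligned}
(\rho_D(T)\phi)(\mu)&=e(q(\mu))\,\phi(\mu),\\
(\rho_D(S)\phi)(\mu)&=\frac{e(-\sig(D)/8)}{\sqrt{|D|}}
   \sum_{\nu\in D}e(-(\mu,\nu))\,\phi(\nu).
\end{aligned}
\end{equation}
If $N$ is the level of $D$, then the elements of $\Mp_2(\Z)$ lying over
$\Gamma(N)$ act by $\pm1$; see \cite[Sec.~2.1]{Br14}.

For a prime $p$ put $K_p=K\otimes\Z_p$. The $p$-part of $D$ is $D_p=K_p'/K_p$.
Its quadratic form takes values in $\Q_p/\Z_p$, which we identify with the
$p$-part of $\Q/\Z$. We write $\mu_p\in D_p$ for the components of $\mu\in D$.

\begin{lemma}\label{lem:crt}
A $\rho_D$-stable subspace of $\C[D]$ is stable under each operator
$\rho_{D_p}(\gamma)$, $\gamma\in\Mp_2(\Z)$, acting in the variable $\mu_p$
alone.
\end{lemma}

\begin{proof}
By \eqref{eq:weil} we have $\rho_D=\bigotimes_p\rho_{D_p}$. The levels of the
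factors are pairwise coprime. So there is a $\gamma'\in\Mp_2(\Z)$ whose matrix
is congruent to that of $\gamma$ modulo the level of $D_p$, and to the identity
modulo the other levels. Up to sign, $\rho_D(\gamma')$ is the operator in
question.
\end{proof}

We denote by $S_{K,k}$ the space of cusp forms of weight $k$ for $\rho_D$, and
by $M^!_{K^-,k}$ the space of weakly holomorphic forms for its dual. A cusp
form has an expansion
\[
f=\sum_{\mu\in D}f_\mu\ef_\mu,\qquad
f_\mu(\tau)=\sum_{\substack{m\in q(\mu)+\Z\\ m>0}}a_f(\mu,m)\,e(m\tau),
\qquad \tau=u+iv\in\Ha .
\]
An \emph{index} is a pair $(\mu,m)$ with $\mu\in D$ and $0<m\in q(\mu)+\Z$.
Vectors in subscripts stand for their classes, and we abbreviate
$a_f(x)=a_f(x+K,q(x))$ for $x\in K'$.

\section{Orthogonal setting}\label{sec:orth}

From now on $L$ is an even lattice of signature $(n,2)$ with $n\ge3$ that
splits a hyperbolic plane, and $k=1+n/2$. Thus
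\[
L=K\oplus H,\qquad H=\Z h+\Z h',\qquad q(h)=q(h')=0,\quad (h,h')=1 .
\]
The lattice $K$ has signature $(n-1,1)$. The inclusion $K'\subset L'$
identifies $D=K'/K$ with $L'/L$, so $S_{K,k}=S_{L,k}$.

Let $\Gr$ be the hermitian domain of negative definite planes in $L_\R$, with
a continuous choice of orientations. A point $z\in\Gr$ defines the majorant
$q_z^+(x)=q(x_{z^\perp})-q(x_z)$. The group $\Gamma(L)$ consists of the
isometries of $L$ that preserve these orientations and act trivially on $D$.
For $\xi\in K_\R$, the \emph{Eichler transformation}
\begin{equation}\label{eq:eichler}
E_\xi(x+rh+ch')=(x+c\xi)+\bigl(r-(x+\tfrac c2\xi,\xi)\bigr)h+ch'
\qquad(x\in K_\R,\ r,c\in\R)
\end{equation}
is an isometry of $L_\R$ with inverse $E_{-\xi}$.

\subsection{Special divisors}
The special divisor of index $(\mu,m)$ is
\[
Z(\mu,m)=\sum_{\substack{\ell\in\mu+L\\ q(\ell)=m}}\ell^\perp,
\qquad \ell^\perp=\{z\in\Gr: z\perp\ell\}.
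\]
Every finite linear combination of special divisors can be written as
\begin{equation}\label{eq:div}
\frac12\sum_{(\mu,m)}c(\mu,m)Z(\mu,m)\qquad\text{with }c(\mu,m)=c(-\mu,m).
\end{equation}
If it has integral multiplicities, then all $c(\mu,m)$ are integers. Indeed,
take $x\in K'$ in the class $\mu$. The vector $\ell=x+(m-q(x))h+h'$ is
primitive in $L'$, so $\ell^\perp$ has multiplicity
$\sum_{j\ge1}c(j\mu,j^2m)$, and descending induction on $m$ applies.

Meromorphic modular forms for $\Gamma(L)$ may have rational weight and a
unitary multiplier system, as in \cite[Sec.~3.3]{Br02}.

\section{Theta lifts}\label{sec:lifts}

\subsection{The Borcherds lift}
Let $f\in M^!_{L^-,1-n/2}$ have principal part
$\sum c(\mu,m)e(-m\tau)\ef_\mu$ with integers $c(\mu,m)$. By
\cite[Thm.~13.3]{Bo98} there is a meromorphic modular form $\Psi(z,f)$ for
$\Gamma(L)$ with divisor \eqref{eq:div}, whose weight is half the constant term
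of $f_0$, and which has product expansions at the cusps. It is called the
\emph{Borcherds lift} of $f$.

\subsection{The Kudla--Millson lift}
Let $z\in\Gr$ and let $w_1,\dots,w_n$ be an orthonormal basis of $z^\perp$.
Together with an oriented orthonormal basis of $z$, it determines a basis
$\omega_{i1},\omega_{i2}$ ($1\le i\le n$) of the cotangent space at $z$. The
Schwartz form of \cite{KM86} is
\[
\varphi_{\mathrm{KM}}(x,z)=\sum_{i,j=1}^n
\Bigl(2(x,w_i)(x,w_j)-\frac{\delta_{ij}}{2\pi}\Bigr)
\exp(-2\pi q_z^+(x))\;\omega_{i1}\wedge\omega_{j2};
\]
see also \cite[Sec.~2]{Zu22}. With $\Fd$ the standard fundamental domain of
$\SL_2(\Z)$, the lift of $f\in S_{L,k}$ is
\[
\KM(f)(z)=\int_\Fd v^k\Bigl\langle f(\tau),\sum_{\ell\in L'}
\varphi_{\mathrm{KM}}(\sqrt v\,\ell,z)\,e(uq(\ell))\,\ef_\ell\Bigr\rangle
\frac{du\,dv}{v^2}.
\]
We only need the coefficient of $\omega_{11}\wedge\omega_{12}$. Fix $z$ and a
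vector $w\perp z$ with $(w,w)=1$, and put
\begin{equation}\label{eq:g}
g_\tau(x)=\Bigl(2v(x,w)^2-\frac1{2\pi}\Bigr)\,
e\bigl(uq(x)+ivq_z^+(x)\bigr).
\end{equation}
At the point $E_{-\xi}z$, with $w_1=E_{-\xi}w$, this coefficient of $\KM(f)$
equals
\begin{equation}\label{eq:I}
I(\xi)=\int_\Fd v^k\Bigl\langle f(\tau),\sum_{\ell\in L'}
g_\tau(E_\xi\ell)\,\ef_\ell\Bigr\rangle\frac{du\,dv}{v^2}.
\end{equation}
In particular, $\KM(f)=0$ implies $I(\xi)=0$ for all $\xi\in K_\R$.

The two lifts are linked by the following criterion. The map occurring in its
source is identified with the Kudla--Millson lift in \cite{BF04}.

\begin{thm}[{Bruinier \cite[Thm.~4.2]{Br14}}]\label{thm:criterion}
Let $L$ be an even lattice of signature $(n,2)$ that splits a hyperbolic plane,
where $n\ge2$ and $n$ exceeds the Witt rank of $L$. Then $\KM$ is injective if
and only if every meromorphic modular form for $\Gamma(L)$ with a divisor
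\eqref{eq:div}, $c(\mu,m)\in\Z$, is a non-zero constant multiple of the
Borcherds lift of some $f\in M^!_{L^-,1-n/2}$ with integral principal part.
\end{thm}

\section{Results on theta lifts}\label{sec:results}

\subsection{Fourier coefficients of Kudla--Millson lifts}
The first step goes back to \cite[Ch.~5]{Br02}; see also \cite{Zu22,MZ23}. The
proof is Borcherds' unfolding \cite{Bo98}, applied to a single component of the
lift.

\begin{prop}\label{prop:fourier}
Let $L=K\oplus H$ be any splitting with $H$ a hyperbolic plane. If $\KM(f)=0$,
then $a_f(\lambda)=0$ for all $\lambda\in K'$ with $q(\lambda)>0$.
\end{prop}

\begin{proof}
The orthogonal complement of $\lambda$ in $K_\R$ has signature $(n-2,1)$. So it
contains orthogonal vectors $w,w'$ with $(w,w)=1$ and $(w',w')=-1$. In
\eqref{eq:g} we use this $w$ and $z=\R w'+\R(h-h')$. Then
\[
g_\tau(x+rh+ch')=g_\tau(x)\,e(urc)\exp\bigl(-\pi v(r^2+c^2)\bigr)
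\qquad(x\in K_\R).
\]
Write $\ell=x+rh+ch'$, insert \eqref{eq:eichler}, and apply Poisson summation
in $r$. This gives
\begin{equation}\label{eq:poisson}
\sum_{\ell\in L'}g_\tau(E_\xi\ell)\,\ef_\ell
=\sum_{c,d\in\Z}\exp\bigl(-\pi|c\tau+d|^2/v\bigr)\,\theta(\tau;-d\xi,c\xi),
\end{equation}
where, for $\alpha,\beta\in K_\R$,
\[
\theta(\tau;\alpha,\beta)=v^{-1/2}\sum_{x\in K'}g_\tau(x+\beta)\,
e\bigl(-(x+\tfrac12\beta,\alpha)\bigr)\,\ef_x .
\]
Here $v^{-1/2}\theta$ is the Siegel theta function of $K$ for the polynomial
$2(x,w)^2$. Its transformation law \cite[Thm.~4.1]{Bo98} says that
\[
\theta(\gamma\tau;a\alpha+b\beta,c\alpha+d\beta)
=(c\tau+d)^k\rho_D(\gamma)\,\theta(\tau;\alpha,\beta)
\]
for $\gamma\in\Mp_2(\Z)$ over
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Hence
$G(\tau;\alpha,\beta)=v^k\langle f(\tau),\theta(\tau;\alpha,\beta)\rangle$ is
invariant under these substitutions. As $f$ is cuspidal, $G$ is bounded on
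$\Fd\times K_\R^2$, and therefore everywhere.

Each pair $(c,d)\ne(0,0)$ in \eqref{eq:poisson} is $j$ times the bottom row of
some $\gamma\in\SL_2(\Z)$, with $j\ge1$. Its contribution to the integrand of
\eqref{eq:I} is
$\exp(-\pi j^2/\operatorname{Im}\gamma\tau)\,G(\gamma\tau;-j\xi,0)$. Unfolding
yields
\[
0=I(\xi)=C+2\sum_{j\ge1}\int_0^\infty\!\!\int_0^1
\exp(-\pi j^2/v)\,G(\tau;-j\xi,0)\,\frac{du\,dv}{v^2}
\]
with $C$ independent of $\xi$. The convergence is absolute and uniform in
$\xi$, since $G$ is bounded and
$\int_0^\infty\exp(-\pi j^2/v)v^{-2}dv=1/(\pi j^2)$. Moreover,
\[
G(\tau;-j\xi,0)=v^{k-1/2}\sum_{x\in K'}f_x(\tau)\,\overline{g_\tau(x)}\,
e(-(jx,\xi)).
\]
Multiply by $e((\lambda,\xi))$ and average over $\xi\in K_\R/K$. Only the terms
with $jx=\lambda$ remain. For these, $x$ is orthogonal to $w$ and $z$, so
$g_\tau(x)=-e(\tau q(x))/2\pi$. We obtain
\[
0=\sum_{\substack{j\ge1\\ \lambda/j\in K'}}a_f(\lambda/j)\int_0^\infty
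\exp\Bigl(-\frac{\pi j^2}{v}-\frac{4\pi vq(\lambda)}{j^2}\Bigr)v^{k-5/2}\,dv .
\]
The substitution $v\mapsto j^2v$ shows that the integral is $j^{n-1}$ times a
positive number independent of $j$. Thus $\sum_j j^{n-1}a_f(\lambda/j)=0$ for
every $\lambda\in K'$ of positive norm. The claim follows by induction on the
largest $j$ with $\lambda/j\in K'$.
\end{proof}

\subsection{Changing the hyperbolic split}

\begin{de}
An index $(\mu,m)$ is \emph{locally represented} by $K$ if for every prime $p$
there is a vector $y_p\in K_p'$ in the class $\mu_p$ with $q(y_p)=m$.
\end{de}

We use the Hasse--Minkowski theorem with weak approximation
\cite[Ch.~6]{Ca78}, in the following form. Let $q$ be a non-degenerate rational
quadratic form in at least three variables and let $m\in\Q^\times$. If
$q(y)=m$ is solvable over $\R$ and over every $\Q_p$, then it has a rational
solution. This solution can be taken arbitrarily close to prescribed $p$-adic
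solutions at finitely many primes.

\begin{prop}\label{prop:split}
Let $(\mu,m)$ be locally represented by $K$. Then there are a splitting
$L=K_1\oplus H_1$, with $H_1$ a hyperbolic plane, and a vector
$\lambda\in K_1'$ with $\lambda+L=\mu$ and $q(\lambda)=m$.
\end{prop}

\begin{proof}
Choose $x\in K'$ in the class $\mu$. Since $K$ is indefinite, the theorem just
quoted provides $y\in K\otimes\Q$ with $q(y)=m$ such that $\xi=y-x$ lies in
$K_p$ for every $p$ dividing $|D|$. The vector
\[
\ell=x+(m-q(x))h+h'\in\mu+L
\]
has norm $m$, and \eqref{eq:eichler} gives $E_\xi\ell=y+h'$, which is
orthogonal to $h'$. Hence $\ell$ is orthogonal to the rational isotropic vector
\[
E_{-\xi}h'=-\xi-q(\xi)h+h' .
\]
Let $h_1=d\,E_{-\xi}h'$, with $d>0$, be the multiple that is primitive in $L$.
Then $d=(h_1,h)$ is an integer. It is prime to $|D|$, because
$E_{-\xi}h'\in L\otimes\Z_p$ for every $p$ dividing $|D|$.

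Write $(h_1,L)=N\Z$ with $N>0$. Then $N$ divides $d$. It also divides $|D|$,
since $h_1/N\in L'$ has order $N$ modulo $L$. So $N=1$, and there is
$h_1'\in L$ with $(h_1,h_1')=1$. Subtracting $q(h_1')h_1$ makes $h_1'$
isotropic. The hyperbolic plane $H_1=\Z h_1+\Z h_1'$ is unimodular, so
$L=K_1\oplus H_1$ with $K_1=L\cap H_1^\perp$. Finally,
$\lambda=\ell-(\ell,h_1')h_1$ is orthogonal to $H_1$ and has the same class and
norm as $\ell$.
\end{proof}

\subsection{A non-zero coefficient at a locally represented index}
The idea is to find a $p$-adic line on which the components of $f$ are constant
and non-zero, while $q$ takes every value in a class modulo $\Z_p$. We regard
elements of $\C[D_p]$ as $K_p$-periodic functions on $K_p'$.

\begin{lemma}\label{lem:local}
Let $p$ be any prime and let $U\subset\C[D_p]$ be a non-zero
$\rho_{D_p}$-stable subspace. Then there are $x,y\in K_p'$ such that
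\begin{enumerate}
\item[(a)] $\phi(x)\ne0$ for some $\phi\in U$;
\item[(b)] $\phi(x+ty)=\phi(x)$ for all $\phi\in U$ and $t\in\Z_p$;
\item[(c)] $q(x+\Z_py)=q(x)+\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subset K_p'$ be the union of the supports of the functions in $U$, and
let $P\subset K_p'$ be the group of their common periods. Since
$K_p\subset P\subset K_p'$, it is a free $\Z_p$-module of rank $n$. We claim
that
\begin{equation}\label{eq:dual}
P=\{y\in K\otimes\Q_p:(y,X)\subset\Z_p\}.
\end{equation}
The right-hand side lies in $K_p'$, because $X$ contains a coset of $K_p$. By
\eqref{eq:weil}, a vector $y\in K_p'$ is a period of $\rho_{D_p}(S)\phi$ if and
only if it pairs integrally with the support of $\phi$. As
$\rho_{D_p}(S)U=U$, this proves \eqref{eq:dual}.

Next, $q(P)\subset\Z_p$. Indeed, let $y\in P$ and choose $\phi\in U$ and $x$
with $\phi(x)\ne0$. Both $\phi$ and $\rho_{D_p}(T)\phi$ have period $y$, so
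$q(x+y)-q(x)=(x,y)+q(y)$ lies in $\Z_p$. By \eqref{eq:dual}, so does $(x,y)$.

Thus $q$ induces a quadratic form on $P/pP\cong\mathbb F_p^n$. As $n\ge3$, it
has a non-trivial zero by Chevalley's theorem \cite[Ch.~I, \S2]{Se73}. So there
is $y\in P\setminus pP$ with $q(y)\in p\Z_p$. Since $y/p\notin P$, by
\eqref{eq:dual} there is $x\in X$ with $(x,y)\in\Z_p^\times$. Now (a) and (b)
hold by construction. The polynomial
\[
q(x+ty)-q(x)=(x,y)\,t+q(y)\,t^2\in\Z_p[t]
\]
has degree exactly one modulo $p$. By Hensel's lemma it maps $\Z_p$ onto
$\Z_p$, which is (c).
\end{proof}

\begin{prop}\label{prop:nonzero}
Let $0\ne f\in S_{K,k}$. Then $a_f(\mu,m)\ne0$ for some index $(\mu,m)$ that is
locally represented by $K$.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_s$ be the primes dividing $|D|$, and write elements of $D$ as
$s$-tuples accordingly. The span $U\subset\C[D]$ of the values $f(\tau)$ is
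non-zero, and it is $\rho_D$-stable because $f$ is modular.

We choose $x_i,y_i\in K_{p_i}'$ for $i=1,\dots,s$ in turn. Given
$x_1,\dots,x_{i-1}$, let $U_i\subset\C[D_{p_i}]$ be the span of the functions
\[
\nu\longmapsto\phi(x_1,\dots,x_{i-1},\nu,\nu_{i+1},\dots,\nu_s),
\qquad \phi\in U,\quad \nu_j\in D_{p_j}\ \ (j>i).
\]
It is $\rho_{D_{p_i}}$-stable by Lemma~\ref{lem:crt}. It is non-zero: for $i=1$
because $U\ne0$, and for $i>1$ by property (a) of $x_{i-1}$. Let $x_i,y_i$ be
the vectors that Lemma~\ref{lem:local} provides for $U_i$.

Let $t_i\in\Z_{p_i}$ be arbitrary. Applying (b) for $i=1,\dots,s$ in this
order, and then (a) for $i=s$, we find
\begin{equation}\label{eq:box}
f_{(x_1+t_1y_1,\dots,x_s+t_sy_s)}
=f_{(x_1,\,x_2+t_2y_2,\dots,x_s+t_sy_s)}
=\dots=f_{(x_1,\dots,x_s)}\ne0 .
\end{equation}
Pick $m$ such that the $m$-th Fourier coefficient of $f_{(x_1,\dots,x_s)}$ is
non-zero. Then $m\in q(x_i)+\Z_{p_i}$ for each $i$, and $m\in\Z_p$ for all other
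primes $p$. By (c) we can choose the $t_i$ so that $q(x_i+t_iy_i)=m$. Let
$\mu\in D$ be the class with components $x_i+t_iy_i$. By \eqref{eq:box} we have
$a_f(\mu,m)\ne0$, and $(\mu,m)$ is represented at $p_1,\dots,p_s$.

For any other prime $p$ we have $K_p'=K_p$. Lemma~\ref{lem:local}(c), applied
to the whole space $\C[D_p]=\C$, gives $q(K_p)=\Z_p$. So $(\mu,m)$ is
represented at $p$ as well.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Let $0\ne f\in S_{L,k}$. By Proposition~\ref{prop:nonzero} we have
$a_f(\mu,m)\ne0$ for an index that is locally represented by $K$.
Proposition~\ref{prop:split} then gives a splitting $L=K_1\oplus H_1$ and a
vector $\lambda\in K_1'$ of positive norm with $a_f(\lambda)\ne0$.
Proposition~\ref{prop:fourier}, applied to this splitting, shows that
$\KM(f)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
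By Section~\ref{sec:orth}, the divisor of $F$ has the form \eqref{eq:div} with
integers $c(\mu,m)$. The Witt rank of $L$ is at most $2$, hence less than $n$.
The assertion follows from Theorems~\ref{thm:inj} and~\ref{thm:criterion}.
\end{proof}

\begin{rem}
Without a hyperbolic split, $\KM$ need not be injective
\cite[Sec.~6.1]{Br14}. The argument above makes no claim for $n=2$, where
Lemma~\ref{lem:local} fails if $K_p$ is the norm form of the unramified
quadratic extension of $\Q_p$.
\end{rem}

\begin{thebibliography}{SWW26}

\bibitem[BD18]{BD18} S.~B\"ocherer and S.~Das, \emph{On fundamental Fourier
coefficients of Siegel modular forms}, arXiv:1810.00762.

\bibitem[Bo98]{Bo98} R.~E.~Borcherds, \emph{Automorphic forms with
singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Br02]{Br02} J.~H.~Bruinier, \emph{Borcherds products on $O(2,l)$ and
Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer,
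2002.

\bibitem[Br14]{Br14} J.~H.~Bruinier, \emph{On the converse theorem for
Borcherds products}, J. Algebra \textbf{397} (2014), 315--342.

\bibitem[BF04]{BF04} J.~H.~Bruinier and J.~Funke, \emph{On two geometric theta
lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem[BF10]{BF10} J.~H.~Bruinier and J.~Funke, \emph{On the injectivity of
the Kudla--Millson lift and surjectivity of the Borcherds lift}, in: Moonshine:
the first quarter century and beyond, Cambridge Univ. Press, 2010, 12--39.

\bibitem[Ca78]{Ca78} J.~W.~S.~Cassels, \emph{Rational quadratic forms},
Academic Press, 1978.

\bibitem[KM86]{KM86} S.~Kudla and J.~Millson, \emph{The theta correspondence
and harmonic forms.~I}, Math. Ann. \textbf{274} (1986), 353--378.

\bibitem[LZZ26]{LZZ26} Y.~Li, M.~Zhang and R.~Zuffetti, \emph{An adelic
approach to the Kudla--Millson lifts over totally real number fields},
arXiv:2609.12148.

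\bibitem[Me25]{Me25} I.~Metzler, \emph{A new converse theorem for Borcherds
products}, arXiv:2512.20701.

\bibitem[MZ23]{MZ23} I.~Metzler and R.~Zuffetti, \emph{Injectivity of the
genus~1 Kudla--Millson lift on locally symmetric spaces}, arXiv:2312.00572.

\bibitem[Se73]{Se73} J.-P.~Serre, \emph{A course in arithmetic}, Springer,
1973.

\bibitem[St23]{St23} O.~Stein, \emph{A converse theorem for Borcherds products
and the injectivity of the Kudla--Millson theta lift}, arXiv:2306.17660.

\bibitem[SWW26]{SWW26} K.~Sun, H.~Wang and B.~Williams, \emph{Singular
automorphic products and BKM algebras}, arXiv:2609.15658.

\bibitem[Ya26]{Ya26} H.~Yao, \emph{The injectivity of the Kudla--Millson lift
on unitary Shimura varieties}, arXiv:2611.21692.

\bibitem[Zu22]{Zu22} R.~Zuffetti, \emph{Unfolding and injectivity of the
Kudla--Millson lift of genus~1}, arXiv:2206.05079.

\end{thebibliography}
\end{document}
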